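\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\tK}{\widetilde K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-radial scattering for the fractional Hartree equation]
{Sharp threshold of scattering for the fractional Hartree equation without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing fractional Hartree equation with dispersion $(-\Delta)^s$ and kernel $|x|^{-\gamma}$ on $\R^N$, where $\frac12<s<1$ and $2s<\gamma<\min\{N,4s\}$. Guo and Zhu proved that radial solutions below the ground state scatter if $s\ge\frac N{2N-1}$. For $\gamma>2$ we remove the radial assumption and keep the same sharp threshold. This is done in every dimension $N\ge3$ if $s\ge\frac34$, and in all large dimensions for each $s>\frac12$. The non-radial statement is false for $\gamma<2$, and it is false for $N=3$ when $s$ is near $\frac12$. We also enlarge the radial range. The key step is a rearrangement inequality in frequency space which takes the place of Galilean invariance.
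\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
iu_t-(-\Delta)^su+(|x|^{-\gamma}*|u|^2)u=0,\qquad u(0)=u_0\in H^s(\R^N),
\end{equation}
where throughout
\[
N\ge2,\qquad \tfrac12<s<1,\qquad 2s<\gamma<\min\{N,4s\}.
\]
Fractional Schr\"odinger equations go back to Laskin \cite{La}. The scaling of \eqref{eq} preserves the $\dot H^{s_c}$ norm with $s_c=\frac\gamma2-s\in(0,s)$, so the problem is $L^2$-supercritical and energy-subcritical. Put
\[
K(f)=\|f\|_{\dot H^s}^2,\qquad V(f)=\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^\gamma}\,dx\,dy .
\]
The flow conserves the mass, energy and momentum
\[
M[u]=\|u\|_2^2,\qquad E[u]=\tfrac12K(u)-\tfrac14V(u),\qquad P[u]=\int\xi|\widehat u|^2d\xi .
\]

Let $Q$ be a ground state of $(-\Delta)^sQ+Q=(|x|^{-\gamma}*|Q|^2)Q$, and set
\[
\beta=\frac\gamma{2s}\in(1,2),\qquad \sigma=\frac{s-s_c}{s_c}=\frac{2-\beta}{\beta-1},\qquad y_Q=M[Q]^\sigma K(Q).
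\]
The sharp Gagliardo--Nirenberg inequality and the Pohozaev identities (see \cite{Zh,GZ}) read
\begin{equation}\label{GN}
V(f)\le C_{GN}M[f]^{2-\beta}K(f)^\beta,\qquad C_{GN}=\tfrac2\beta y_Q^{1-\beta},\qquad M[Q]^\sigma E[Q]=\tfrac{\beta-1}{2\beta}y_Q .
\end{equation}
The region below the ground state is
\[
\mathcal K=\{f\in H^s:\ M[f]^\sigma E[f]<M[Q]^\sigma E[Q],\ \ M[f]^\sigma K(f)<M[Q]^\sigma K(Q)\}.
\]

Local and small data results for fractional Hartree equations are in \cite{CHHO,HY}. Guo and Zhu \cite[Theorem 1.1(i)]{GZ} proved that radial data in $\mathcal K$ scatter when $s\ge\frac N{2N-1}$. The threshold is sharp because of the solution $e^{it}Q$. The corresponding results for power nonlinearities \cite{GZ2,SWYZ} also assume radial symmetry, and we know of no earlier large data scattering theorem for \eqref{eq} without symmetry.

There are two obstacles to such a theorem. Non-radial Strichartz estimates lose derivatives. Moreover, there is no Galilean invariance, which is what controls the motion of a non-radial solution when $s=1$ \cite{DHR,DM}. The second obstacle has recently been overcome for other equations. Candy and Nakanishi \cite{CN} treat the four-dimensional Zakharov system by a virial identity with a moving center. Inui, Komada and Nishimura \cite{IKN} treat the fourth-order NLS with $s_c\ge\frac12$ by Pausader's virial identity orthogonal to the momentum \cite{Pa}. In the negative direction, traveling waves are known to obstruct scattering for some fractional equations with power nonlinearity \cite{HS,BGLV}.

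Our main theorem is the following.

\begin{theorem}\label{main}
For every $s\in(\frac12,1)$ there is an integer $N_0(s)\ge3$, with
\[
N_0(s)=3\quad\text{for }\ \tfrac34\le s<1,
\]
such that the following holds. Let $u_0\in\mathcal K$, and assume that either
\begin{itemize}
\item[(i)] $\gamma>2$ and $N\ge N_0(s)$, with no symmetry imposed on $u_0$; or
\item[(ii)] $\gamma>\frac{2N}{2N-1}$ and $u_0$ is radial.
\end{itemize}
Then the solution of \eqref{eq} is global, and there are $\phi_\pm\in H^s$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it(-\Delta)^s}\phi_\pm\|_{H^s}=0 .
\]
\end{theorem}

Part (ii) contains the scattering theorem of \cite{GZ}, where $\gamma>2s\ge\frac{2N}{2N-1}$, and it allows every $s>\frac12$. In part (i), neither the condition on $\gamma$ nor the condition on $(N,s)$ can be omitted.

\begin{theorem}\label{fail}
{\rm(i)} If $\gamma<2$, there are $u_0\in\mathcal K$ of arbitrarily small $H^s$ norm whose solutions scatter in neither time direction.

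{\rm(ii)} Let $N=3$. There is $s_*>\frac12$ such that, for $\frac12<s<s_*$ and $2\le\gamma<4s$, some solution with $u_0\in\mathcal K$ scatters in neither time direction.
\end{theorem}

We do not settle the non-radial problem at $\gamma=2$ in general, nor do we find the least $N_0(s)$ for $s<\frac34$. The blow-up part of \cite{GZ} is not addressed here.

We use an interaction virial functional of the type used by Dodson and Murphy \cite{DM}. In its derivative the kinetic energy is replaced by
\begin{equation}\label{tK}
\tK(f)=K(f)-\frac{P[f]\cdot J(f)}{M[f]},\qquad J(f)=\int|\xi|^{2s-2}\xi|\widehat f|^2d\xi ,
\end{equation}
with $\tK(0)=0$. For $s=1$ this is the kinetic energy of a Galilean boost of $f$. For $s<1$ no such identity is available. The main new ingredient, Proposition \ref{key}, compares $\tK(f)$ with the kinetic energy of the Fourier rearrangement of $f$, and it is accurate enough to reach the ground state threshold.

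Section 2 contains the local theory. In Section 3 we prove the variational estimates and Theorem \ref{fail}. Section 4 gives a scattering criterion. In Section 5 we verify it and finish the proof of Theorem \ref{main}.

We end with some notation. The Fourier transform is unitary, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, $D=-i\nabla$, and $U(t)=e^{-it(-\Delta)^s}$. For dyadic $\lambda$, $\Pi_\lambda$ is a radial Littlewood--Paley projection to $|\xi|\sim\lambda$. We write
\[
W=|x|^{-\gamma},\quad \rho=|u|^2,\quad \Phi=W*\rho,\quad F(u)=\Phi u,\quad r(\mu)=\frac{2N}{N-\mu},\quad m(f)=\sup_{y}\int_{B(y,1)}|f|^2 .
\]
The letter $\kappa$ denotes positive exponents which may change from line to line.

\section{Local theory and Strichartz estimates}

Since $2s\neq1$, the Hessian of $|\xi|^{2s}$ is nondegenerate. Stationary phase and interpolation give
\begin{equation}\label{disp}
\|U(t)\Pi_1f\|_{r(\mu)}\lesssim\langle t\rangle^{-\mu/2}\|f\|_{r(\mu)'},\qquad 0\le\mu\le N .
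\end{equation}
Put $\gamma_0=2$ in general, and $\gamma_0=\frac{2N}{2N-1}$ when all functions are radial. Then
\begin{equation}\label{str}
\|U(t)\Pi_\lambda f\|_{L^q(\R;L^{r(\mu)})}\lesssim\lambda^{\frac\mu2-\frac{2s}q}\|f\|_2
\qquad\text{if } q\ge2,\ 0<\mu<N,\ q\mu>2\gamma_0 .
\end{equation}
The general case follows from \eqref{disp} by $TT^*$, Young's inequality and scaling. The radial case is contained in \cite[Theorem 1.5(b)]{GW}.

Fix $2s<\mu_-<\gamma<\mu_+<\min\{N,4s\}$, with $\mu_->\gamma_0$ if $\gamma>\gamma_0$, and let
\[
Z=L^{r(\mu_-)}\cap L^{r(\mu_+)} .
\]
For $\mu=\mu_\pm$ and $q$ slightly larger than $\max\{2,4/\mu\}$, the exponent of $\lambda$ in \eqref{str} lies in $(0,s)$. Summing in $\lambda$ and using H\"older's inequality in time, we get
\begin{equation}\label{strloc}
\|U(t)f\|_{L^2(I;Z)}\lesssim|I|^\kappa\|f\|_{H^s},\qquad |I|\le1 .
\end{equation}
If $\gamma>\gamma_0$ we may take $q=2$, and so
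\begin{equation}\label{strglob}
\|U(t)\Pi_\lambda f\|_{L^2(\R;Z)}\lesssim\min\{\lambda,\lambda^{-1}\}^\kappa\|f\|_{H^s}.
\end{equation}

H\"older's inequality, applied to $W1_{|x|<1}\in L^{N/\mu_+}$ and $W1_{|x|>1}\in L^{N/\mu_-}$, and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{HLS}
\|W*|f|^2\|_\infty\lesssim\|f\|_Z^2,\qquad \|W*|f|^2\|_{N/\mu}\lesssim\|f\|_{r(\gamma-\mu)}^2\quad(0<\mu<\gamma).
\end{equation}
We also use the standard inequality of Lions type
\begin{equation}\label{lions}
\|f\|_{r(\mu)}\lesssim m(f)^\kappa\|f\|_{H^s}^{1-2\kappa},\qquad 0<\mu<2s .
\end{equation}
It follows by summing the Gagliardo--Nirenberg inequality for $L^{2+4s/N}$ over unit cubes and interpolating.

\begin{lemma}\label{tri}
For $\alpha\in\{0,s\}$,
\[
\|(W*(f_1\overline{f_2}))f_3\|_{H^\alpha}\lesssim\sum_{i=1}^3\|f_i\|_{H^\alpha}\prod_{j\ne i}\|f_j\|_Z .
\]
\end{lemma}

\begin{proof}
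Pair the function with $g\in L^2$ and apply the Cauchy--Schwarz inequality for the measure $W(x-y)\,dx\,dy$. The pairing is at most
\[
\Big(\int(W*|f_1|^2)|f_3|^2\Big)^{1/2}\Big(\int(W*|f_2|^2)|g|^2\Big)^{1/2},
\]
and $f_1,f_2$ may be interchanged. By \eqref{HLS}, the $L^2$ norm is bounded by $\|f_i\|_2\prod_{j\ne i}\|f_j\|_Z$ for each single $i$. For $\alpha=s$, use $K(f)=C\int\|f(\cdot+h)-f\|_2^2|h|^{-N-2s}dh$ and place the factor carrying the difference in $L^2$.
\end{proof}

By \eqref{strloc}, Lemma \ref{tri} and Minkowski's inequality, the Duhamel map is a contraction on a ball of $C(I;H^s)\cap L^2(I;Z)$, where $|I|$ depends only on $\|u_0\|_{H^s}$. By \emph{the solution} we mean the unique maximal solution which lies locally in this class. It is radial if $u_0$ is, and it is global if it stays bounded in $H^s$.

Since $F(u)\in L^1_{\rm loc}H^s$, the function $U(-t)u(t)$ is absolutely continuous in $H^s$. Hence identities whose terms are continuous on $H^s\cap Z$ are justified by density. This applies to the conservation laws and to the identities of Section 5.

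The next lemma deals with the loss of derivatives.

\begin{lemma}\label{small}
Let $\gamma>\gamma_0$ and let $u$ be a global solution bounded in $H^s$. There are $\ep_0,C_0>0$ such that $\|u\|_{L^2(I;Z)}\le C_0$ for every interval $I$ on which $m(u(t))\le\ep_0$.
\end{lemma}

\begin{proof}
We may assume $I=[t_0,t_1]$. Put $X=\|u\|_{L^2(I;Z)}$ and split $I$ into at most $1+X^2$ intervals, on each of which the $L^2Z$ norm is at most $1$. On each of them $\|F(u)\|_{L^1H^s}\lesssim1$. Apply \eqref{strglob} and Duhamel's formula on each interval and sum the squares. This gives
\[
\|\Pi_\lambda u\|_{L^2(I;Z)}\lesssim\min\{\lambda,\lambda^{-1}\}^\kappa(1+X).
\]
So there is $\lambda_0$, independent of $I$, such that the frequencies outside $[\lambda_0^{-1},\lambda_0]$ contribute at most $\frac12(1+X)$ to $X$.

Fix $\mu\in(\mu_-,\gamma)$ and put $\theta=1-\mu_-/\mu\in(0,\frac12)$. By \eqref{HLS} and \eqref{lions}, on $I$ we have
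\[
\|F(u)\|_{r(\mu_-)'}\le\|\Phi\|_\infty^\theta\|\Phi\|_{N/\mu}^{1-\theta}\|u\|_{r(\mu_-)}\lesssim\ep_0^\kappa\|u\|_Z^{1+2\theta}.
\]
Let $q'=2/(1+2\theta)\in(1,2)$. By \eqref{str}, its dual, and the Christ--Kiselev lemma \cite{CK}, the operator $F\mapsto\int_{t_0}^tU(t-t')\Pi_\lambda F\,dt'$ maps $L^{q'}L^{r(\mu_-)'}$ to $L^2Z$. We use this for the finitely many remaining $\lambda$ and obtain
\[
X\le C+C\ep_0^\kappa X^{1+2\theta},
\]
with $C$ independent of $I$. For small $\ep_0$, continuity in $t_1$ gives $X\le2C$.
\end{proof}

\section{Variational estimates and invariant sets}

Following Lenzmann and Sok \cite{LS}, define $f^\sharp$ by $\widehat{f^\sharp}=|\widehat f|^*$, where $*$ is the symmetric decreasing rearrangement. Then
\begin{equation}\label{sharp}
M[f^\sharp]=M[f],\qquad K(f^\sharp)\le K(f),\qquad V(f)\le V(f^\sharp).
\end{equation}
For the last inequality, Plancherel's theorem gives
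\[
V(f)\le C_{N,\gamma}\iiint|\xi|^{\gamma-N}|\widehat f(\xi+\zeta)\widehat f(\zeta)\widehat f(\xi+\zeta')\widehat f(\zeta')|\,d\xi\,d\zeta\,d\zeta',
\]
with equality if $\widehat f\ge0$. By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, this integral does not decrease when every factor is rearranged.

\begin{proposition}\label{key}
We have $\tK\ge0$. Moreover, there is $N_0(s)\ge3$, equal to $3$ for $s\ge\frac34$, such that for $N\ge N_0(s)$, $f\in H^s$ and $a\ge0$,
\begin{equation}\label{keyineq}
(1+a/s)^sK(f^\sharp)\le K(f)+a\tK(f).
\end{equation}
\end{proposition}

The proof rests on two volume estimates. Write $\xi=(\xi_1,\xi')$, $r=|\xi|$, $\xi_1=r\cos\theta$ and $e=(1,0,\dots,0)$. Put
\[
G(\xi)=(r^{2s-2}\xi-e)\cdot(\xi-e)=(r^{2s-1}-1)(r-1)+(r^{2s-1}+r)(1-\cos\theta)\ge0 .
\]
For $a>0$ let
\[
\eta=\frac{1-s}s\in(0,1),\qquad c=\frac a{1+a},\qquad \Lambda(a)=\log(1+a)-c=\int_0^a\frac{z\,dz}{(1+z)^2}\ge\frac{c^2}2 .
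\]
Then $1+\eta=1/s$ and
\begin{equation}\label{gain}
\frac{(1+a)^{1+\eta}}{1+a/s}=\frac{(1+a)^\eta}{1+\eta c}\ge \exp(\eta\Lambda(a)).
\end{equation}
Let $\rad S$ be the radius of a ball with the same measure as $S$. We call a function $h\ge0$ \emph{$a$-admissible} if
\[
(\rad\{h\le t\})^2\le\frac{t^{1+\eta}}{1+a/s}\qquad\text{for all }t>0 .
\]
This says that the sublevel sets of $h$ have no larger measure than those of $(1+a/s)^s|\xi|^{2s}$.

\begin{lemma}\label{volA}
If $s\ge\frac34$ and $N\ge3$, then $(1+a)(G+1/a)$ is $a$-admissible for all $a>0$.
\end{lemma}

\begin{proof}
Here $\eta\le\frac13$. Let $g>0$ and $R=\rad\{G\le g\}$. We must show that
\[
R^2\le\Theta:=\frac{[(1+a)(g+1/a)]^{1+\eta}}{1+a/s}.
\]

{\bf Case I: $g\le2$.} We have
\[
(1+a)(g+1/a)\ge(1+a)g+1\ge s(1+a/s)g+(1-s)(g+4).
\]
The weighted arithmetic-geometric mean inequality therefore gives $\Theta\ge g(g+4)^\eta$.

The Cauchy--Schwarz inequality for $\int_1^rz^{s-1}dz$ gives $(r^{2s-1}-1)(r-1)\ge(1-\eta^2)(r^s-1)^2$. Also $r^{2s-1}+r\ge2r^s$. Thus, in the variable $\zeta=r^{s-1}\xi$,
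\[
G\ge(1-\eta^2)|\zeta-e|^2,\qquad d\xi=(1+\eta)|\zeta|^{N\eta}d\zeta .
\]
Let $n=1+N/3\ge\max\{2,N\eta\}$, and let $w(\varrho)$ be the mean of $|\zeta|^n$ over $B(e,\varrho)$. By Darboux's equation for ball means, $\varrho^{-N-1}(\varrho^{N+1}w')'$ is the mean of $\Delta|\zeta|^n$ over the same ball. Hence
\[
0\le(\varrho^{N+1}w')'\le n(n+N-2)\varrho^{N+1}w^{1-2/n}.
\]
So $w$ is increasing and $w'\le\frac{n(n+N-2)}{N+2}\varrho\,w^{1-2/n}$. Integrating, we get
\[
w(\varrho)^{2/n}\le1+C_N\varrho^2,\qquad C_N=\frac{4N-3}{3(N+2)} .
\]
Take $\varrho^2=g/(1-\eta^2)\le\frac98g$. By H\"older's inequality, $R^N\le(1+\eta)\varrho^Nw(\varrho)^{N\eta/n}$, and so
\[
R^2\le g\big[A_0(1+\tfrac98C_Ng)\big]^\eta,\qquad \eta\log A_0=-(1-\tfrac2N)\log(1+\eta)-\log(1-\eta).
\]
The last expression is convex in $\eta$ and vanishes at $0$. Hence $A_0$ is largest at $\eta=\frac13$, and
\[
A_0\le(\tfrac98)^3(\tfrac{16}9)^{3/N}\le(\tfrac98)^3(1+\tfrac7{3N})<4 .
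\]
Furthermore
\[
A_0(1+\tfrac94C_N)\le\Big(\frac98\Big)^3\Big(4+\frac{13N-7}{12N(N+2)}\Big)\le\Big(\frac98\Big)^3\cdot\frac{21}5<6 .
\]
Thus the linear inequality $A_0(1+\frac98C_Ng)\le g+4$ holds at $g=0$ and $g=2$, and therefore in between. This gives $R^2\le\Theta$.

{\bf Case II: $g\ge2$.} Put $z=\xi_1-1$ and $\ell=g+z$. The condition $G\le g$ gives $r^2-\xi_1\le r^{2-2s}\ell$. It forces $\ell>0$: use $g\ge2$ if $\xi_1\ge0$, and the inequality itself if $\xi_1<0$. By Young's inequality, $r^{2-2s}\ell\le(1-s)r^2+s\ell^{1+\eta}$. With the concavity of $\ell^\eta$ we obtain
\[
r^2\le(1+\eta)\xi_1+\ell^{1+\eta}\le(1+\eta)(1+z)+(g+z)(g^\eta+\eta g^{\eta-1}z).
\]
This is the ellipsoid $|\xi'|^2+kz^2-2bz\le g^{1+\eta}+\eta$, where
\[
k=1-\eta g^{\eta-1},\qquad 2b=(1+\eta)g^\eta-(1-\eta).
\]
Since $N\ge3$, it follows that $R^2\le k^{-1/3}(g^{1+\eta}+\eta+b^2/k)$.

Let $v=g^{-1/3}<\frac45$. Then $1-k\le\eta v^2\le v^2/3$ and $g^{-1-\eta}\le v^3$. The function
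\[
bg^{-\eta/2}=\sinh(\tfrac\eta2\log g)+\eta\cosh(\tfrac\eta2\log g)
\]
is convex in $\eta$ and vanishes at $0$. Comparison with $\eta=\frac13$ gives $b^2g^{-1-\eta}\le\eta^2v^2(2-v)^2$. Therefore
\begin{equation}\label{upper}
\frac1\eta\log\frac{R^2}{g^{1+\eta}}\le v^2\Big(v+\frac{1+(2-v)^2}{3-v^2}\Big)
=v^2\Big(2-\frac{(1-v)(1+2v-v^2)}{3-v^2}\Big)\le1.9\,v^2,
\end{equation}
because the last fraction is at least $(1-v^2)/3>0.1$.

On the other hand, \eqref{gain} and $1+\eta\ge4\eta$ give
\[
\frac1\eta\log\frac\Theta{g^{1+\eta}}\ge L(g):=\inf_{a>0}\Big[4\log\Big(1+\frac1{ag}\Big)+\Lambda(a)\Big].
\]
Substituting $a=\alpha v$, we find
\[
v^{-2}L(g)=\inf_{\alpha>0}\Big[4v^{-2}\log(1+v^2/\alpha)+\int_0^\alpha\frac{z\,dz}{(1+vz)^2}\Big],
\]
which is nonincreasing in $v$. So it suffices to check $L(g)\ge1.9\,v^2$ at $g=2$. There the $a$-derivative of the bracket defining $L$ has the sign of $2a^3-3a^2-8a-4$. The only positive root of this cubic lies in $(3,3.1)$. Hence
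\[
L(2)\ge4\log\tfrac{36}{31}+\log4-\tfrac34>1.2>1.9\cdot2^{-2/3}.
\]
Together with \eqref{upper}, this gives $R^2\le\Theta$.
\end{proof}

\begin{lemma}\label{volB}
Let $\frac12<s<1$. If $N$ is large enough, depending only on $s$, then $h=|\xi|^{2s}+aG$ is $a$-admissible for all $a>0$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $s$. Put $Y=r^{2s}$ and
\[
\Sigma(Y)=Y^{\frac{1+\eta}2}+Y^{\frac{1-\eta}2}\le1+Y,\qquad\text{so that}\quad G=Y+1-\Sigma(Y)\cos\theta .
\]

{\bf Case I: $a\le a_0$, with $a_0$ small.} Write $t=(1+a)(\tau+c)$. Then
\[
S:=\{h\le t\}=\{Y-c\Sigma(Y)\cos\theta\le\tau\}.
\]
By \eqref{gain}, it suffices to prove that
\begin{equation}\label{goal}
(\rad S)^2\le(\tau+c)^{1+\eta}(1+\eta c^2/2).
\end{equation}
If $\tau\le c$, then $Y\le2a$ on $S$. For small $a_0$ this gives $\Sigma(Y)\le1$, hence $Y\le\tau+c$, and \eqref{goal} follows.

If $\tau>c$, put $\ep=c\Sigma(\tau)/\tau$. Since $c^2\tau^{\eta-1}=c^{1-\eta}(c/\tau)^{1-\eta}c^{2\eta}$, we have
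\begin{equation}\label{eps}
\ep^2\le2c^2(\tau^{\eta-1}+\tau^{-\eta-1})\le4c^{1-\eta}(c/\tau+c^2).
\end{equation}
In particular $\ep$ is small. The function $\Sigma(Y)/Y$ decreases, so $S\subset\{Y(1-\ep\cos\theta)\le\tau\}$; here one notes that $Y\le\tau$ at points of $S$ with $\cos\theta<0$. By Taylor expansion, the latter set lies in the ball with center $\tau^{1/(2s)}\frac\ep{2s}e$ and squared radius $\tau^{1+\eta}(1+C\ep^2)$. For small $a_0$, \eqref{eps} gives $C\ep^2\le c/\tau+\eta c^2/2$, which proves \eqref{goal}.

{\bf Case II: $a\ge a_0$.} We claim that, for some $\delta>0$,
\begin{equation}\label{cyl}
\frac{h^{1+\eta}}{1+a/s}\ge(1+\delta)|\xi'|^2,\qquad \frac{h^{1+\eta}}{1+a/s}\ge\delta|\xi-e|^2 .
\end{equation}
Given this, $\{h\le t\}$ lies in a cylinder. The ratio of its volume to that of the permitted ball is at most $C\sqrt N(1+\delta)^{-(N-1)/2}$, which is less than $1$ for large $N$.

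The Hessian of $|\xi|^{2s}$ gives $G\ge(2s-1)|\xi-e|^2(1+r)^{2s-2}$. Also $h\gtrsim Y+G\gtrsim(1+r)^{2s}$. Since $h^{1+\eta}\ge aGh^\eta$, the second bound in \eqref{cyl} follows.

For the first bound put $d=1-G/Y\le1$. We need
\[
\frac{(1+a(1-d))^{1+\eta}}{1+a/s}\ge(1+\delta)\sin^2\theta .
\]
If $d\le d_0$ with $d_0>0$ small, this follows from \eqref{gain}. Let $d_0\le d\le1$. Since
\[
1+a(1-d)=s(1+a/s)(1-d)+(1-s)(1+d/\eta),
\]
the left side is at least $(1-d)(1+d/\eta)^\eta$. Moreover
\[
\Sigma(Y)\cos\theta=1+dY\ge\Sigma(dY)\ge d^{\frac{1+\eta}2}\Sigma(Y).
\]
Using $d^{1-\eta}\le\eta+(1-\eta)d$, we deduce
\[
\sin^2\theta\le1-d^{1+\eta}\le1-\frac{d^2}{\eta+(1-\eta)d}=(1-d)\frac{1+d/\eta}{1+(1-\eta)d/\eta}.
\]
Finally $(1+d/\eta)^{1-\eta}<1+(1-\eta)d/\eta$ on the compact interval $[d_0,1]$, which provides $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $P[f]=0$, then $\tK=K$, and we use \eqref{sharp} and $(1+a/s)^s\le1+a$. Otherwise rotate so that $P[f]=\alpha_0M[f]e$ with $\alpha_0>0$. For $G_\alpha(\xi)=\alpha^{2s}G(\xi/\alpha)$ we have
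\[
\int G_\alpha|\widehat f|^2=K(f)-\alpha\,e\cdot J(f)+\alpha^{2s-1}(\alpha-\alpha_0)M[f].
\]
The choice $\alpha=\alpha_0$ shows that $\tK(f)\ge0$. For $a>0$, the choices $\alpha=\alpha_0$ and $\alpha=c\alpha_0$ give
\[
K(f)+a\tK(f)=\int(|\xi|^{2s}+aG_{\alpha_0})|\widehat f|^2=(1+a)\int\Big(G_{c\alpha_0}+\frac{(c\alpha_0)^{2s}}a\Big)|\widehat f|^2 .
\]
Admissibility is preserved by $h\mapsto\alpha^{2s}h(\cdot/\alpha)$. By Lemma \ref{volA} or \ref{volB}, we thus have $K(f)+a\tK(f)=\int h|\widehat f|^2$ with $h$ $a$-admissible. Let $h_0=(1+a/s)^s|\xi|^{2s}$. By the Hardy--Littlewood rearrangement inequality,
\[
\int h|\widehat f|^2=\int_0^\infty\Big(M[f]-\int_{h\le t}|\widehat f|^2\Big)dt\ge\int_0^\infty\Big(M[f]-\int_{h_0\le t}|\widehat{f^\sharp}|^2\Big)dt=\int h_0|\widehat{f^\sharp}|^2 .
\]
This is \eqref{keyineq}. The case $a=0$ is in \eqref{sharp}.
\end{proof}

We now normalize by
\[
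y(f)=\frac{M[f]^\sigma K(f)}{y_Q},\qquad \tilde y(f)=\frac{M[f]^\sigma\tK(f)}{y_Q},\qquad w(f)=\frac{\beta M[f]^\sigma V(f)}{2y_Q}.
\]
Then \eqref{GN} becomes
\begin{equation}\label{norm}
w\le y^\beta,\qquad \beta y-w=(\beta-1)\frac{M[f]^\sigma E[f]}{M[Q]^\sigma E[Q]} .
\end{equation}
In particular $E[f]\ge0$ when $y(f)\le1$. The function $\beta y-y^\beta$ increases on $[0,1]$ to the value $\beta-1$. Hence, as in \cite{GZ}, conservation and continuity show that $\mathcal K$ is invariant. More precisely, for $u_0\in\mathcal K$ there is $\delta\in(0,\frac12)$ with
\begin{equation}\label{trap}
y(u(t))\le1-\delta,\qquad M[u]^\sigma E[u]\le(1-2\delta)M[Q]^\sigma E[Q]\qquad\text{for all }t.
\end{equation}
Such a solution is global and bounded in $H^s$.

\begin{lemma}[Coercivity]\label{coer}
Let $y(f)\le1$ and $M[f]^\sigma E[f]\le(1-\delta)M[Q]^\sigma E[Q]$. Put $\delta'=(\beta-1)\delta$. Then
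\[
2sK(f)\ge(1+\delta')\tfrac\gamma2V(f).
\]
If $\gamma\ge2$ and $N\ge N_0(s)$, the same holds with $\tK$ in place of $K$.
\end{lemma}

\begin{proof}
Let $f\neq0$ and $\lambda=w^{-1/\gamma}\ge1$. We begin with $\tK$. Use \eqref{sharp}, then \eqref{norm} for $f^\sharp$, and then \eqref{keyineq} with $a=s(\lambda^2-1)$. This gives
\[
1=\lambda^{2s}w^{1/\beta}\le\lambda^{2s}y(f^\sharp)\le y+s(\lambda^2-1)\tilde y\le y+\frac{\lambda^\gamma-1}\beta\tilde y ,
\]
where the last step uses $\gamma\ge2$. By the energy hypothesis and \eqref{norm},
\[
\frac{1-w}w\,\tilde y\ge\beta(1-y)\ge1-w+\delta' .
\]
Thus $w<1$ and $\tilde y\ge(1+\delta')w$, which is the claim. For $K$, start instead from $1\le\lambda^{2s}y\le y+\frac{\lambda^\gamma-1}\beta y$, which needs only $\gamma>2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
By Jensen's inequality, $K(u)\ge M[u]^{1-2s}|P[u]|^{2s}$. The conservation laws then give
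\[
\tfrac12V(u(t))\ge\Gamma:=M[u_0]^{1-2s}|P[u_0]|^{2s}-K(u_0)+\tfrac12V(u_0).
\]
By \eqref{disp} and density, $V(u(t))\to0$ for a scattering solution. So it suffices to find $u_0\in\mathcal K$ with $\Gamma>0$.

(i) Let $u_0=\ep L^{-N/2}e^{ix_1}\varphi(x/L)$, where $\widehat\varphi\in C_c^\infty$ is even and $\|\varphi\|_2=1$. Then
\[
M[u_0]=|P[u_0]|=\ep^2,\qquad K(u_0)=\ep^2(1+O(L^{-2})),\qquad V(u_0)=\ep^4L^{-\gamma}V(\varphi).
\]
For small $\ep$ and all large $L$ we have $u_0\in\mathcal K$. Since $\gamma<2$, we have $\Gamma>0$ for large $L$.

(ii) Let $\frac12<s\le\frac35$ and $2\le\gamma<4s$, so that $\beta\ge\frac53$. The Hardy--Littlewood--Sobolev and Sobolev inequalities give $V(f)\le C\|f\|_{\dot H^{\gamma/4}}^4$ with $C$ uniform in this range. Hence $C_{GN}\le C$. By \eqref{GN}, $\mathcal K$ contains an $H^1$ ball about $0$ that does not depend on $(s,\gamma)$.

Take $L^2$-normalized $\varphi_1,\varphi_2$ with $\widehat{\varphi_1}\in C_c^\infty((1,2))$ and $\widehat{\varphi_2}\in C_c^\infty(\R^2)$. Fix $\ep>0$ so that $u_0=\ep L^{-1}\varphi_1(x_1)\varphi_2(x'/L)$ lies in that ball for all $L\ge1$. At $(s,\gamma)=(\frac12,2)$ we have
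\[
K(u_0)-|P[u_0]|\le\int(|\xi|-\xi_1)|\widehat{u_0}|^2\le CL^{-2},
\]
while
\[
L^2V(u_0)=\ep^4\iint\frac{|\varphi_1(x_1)\varphi_2(x')\varphi_1(y_1)\varphi_2(y')|^2}{L^{-2}(x_1-y_1)^2+|x'-y'|^2}\,dx\,dy\to\infty\qquad(L\to\infty),
\]
because $|x'|^{-2}$ is not locally integrable on $\R^2$. Fix $L$ with $\Gamma>0$. For this $u_0$, $\Gamma$ is continuous in $(s,\gamma)$, so it stays positive near $(\frac12,2)$.
\end{proof}

\section{Scattering criterion and compactness}

The next criterion is in the spirit of \cite{Ta,DM}. The use of a Duhamel formula with no free part for weak limits comes from Tao \cite{Ta}.

\begin{proposition}\label{crit}
Let $\gamma>\gamma_0$ and let $u$ be a global solution bounded in $H^s$. If
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^Tm(u(t))\,dt=0,
\end{equation}
then $u$ scatters in $H^s$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
It suffices to show that $m(u(t))<\ep_0$ for all large $t$. Indeed, Lemmas \ref{small} and \ref{tri} then give $F(u)\in L^1([0,\infty);H^s)$, so $U(-t)u(t)$ converges in $H^s$. Suppose that this smallness fails.

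{\bf Step 1: a nonzero limit.} By \eqref{HLS}, $|\langle F(u),g\rangle|\lesssim\|u\|_{r(\gamma/2)}^3\|g\|_{r(\gamma/2)}$, and $\gamma/2<2s$. So $u_t$ is bounded in $H^{-s}$, and $m(u(t))$ is uniformly continuous. By \eqref{mean}, there are arbitrarily long and late intervals on which $m(u(t))<\ep_0$. Hence we can choose $t_n\ge n$ and $x_n$ with
\[
m(u(t))\le\ep_0\ \text{ on }[t_n-n,t_n],\qquad \int_{B(x_n,1)}|u(t_n)|^2\ge\ep_0/2 .
\]
Put $u_n(t,x)=u(t_n+t,x_n+x)$. By the Arzel\`a--Ascoli and Rellich theorems, a subsequence satisfies $u_n(t)\to v(t)$ for every $t\le0$, weakly in $H^s$ and strongly in $L^{r(\gamma/2)}_{\rm loc}$. Then $v(0)\ne0$. Lemma \ref{small} and Fatou's lemma give
\begin{equation}\label{vZ}
\|v\|_{L^2((-\infty,0];Z)}\le C_0 .
\end{equation}
Since $W$ decays at infinity, we also have $F(u_n(t))\rightharpoonup F(v(t))$ in $H^{-s}$.

{\bf Step 2: the distant past.} Let $\widehat\varphi\in C_c^\infty(\R^N\setminus\{0\})$. We claim that
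\begin{equation}\label{past}
|\langle F(u_n(t')),U(\tau)\varphi\rangle|\lesssim\langle\tau\rangle^{-1-\kappa}\qquad\text{uniformly in }n,t'.
\end{equation}
If $N\ge3$, take $\max\{1,\gamma/2\}<\mu<\min\{\gamma,N/2\}$. By \eqref{HLS} and \eqref{disp}, the left side is at most $\|\Phi\|_{N/\mu}\|u\|_2\|U(\tau)\varphi\|_{r(2\mu)}\lesssim\langle\tau\rangle^{-\mu}$.

If $N=2$, then $u$ is radial and $1<\gamma<2$. A unit ball at distance $R$ from the origin carries mass $O(R^{-1})$, so $x_n$ is bounded. Applying \eqref{lions} to a smooth exterior cutoff of $u$ gives $\|u\|_{L^{r(\gamma-1)}(|x|>R)}\lesssim R^{-\kappa}$. Thus $\|\Phi\|_2\lesssim1$ and
\[
\|\Phi\|_{L^2(|x|>2R)}\lesssim\|u\|^2_{L^{r(\gamma-1)}(|x|>R)}+R^{1-\gamma}\lesssim R^{-\kappa}.
\]
Now $|U(\tau)\varphi|\lesssim\langle\tau\rangle^{-1}$ everywhere, and by non-stationary phase $|U(\tau)\varphi|\lesssim\langle\tau\rangle^{-2}$ for $|x|\le c_\varphi|\tau|$. This proves \eqref{past}.

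{\bf Step 3: the limit vanishes.} Duhamel's formula gives
\[
\langle u_n(t),\varphi\rangle=\langle u_0(\cdot+x_n),U(-t-t_n)\varphi\rangle+i\int_{-t_n}^t\langle F(u_n(t')),U(t'-t)\varphi\rangle\,dt' .
\]
The first term on the right tends to $0$, by \eqref{disp} and approximation of $u_0$ by $L^1$ functions. By \eqref{past} and dominated convergence,
\[
\langle v(t),\varphi\rangle=i\int_{-\infty}^t\langle F(v(t')),U(t'-t)\varphi\rangle\,dt' .
\]
Such $\varphi$ are dense in $L^2$, so $\|v(t)\|_2\le C\int_{-\infty}^t\|v\|_Z^2\|v\|_2\,dt'$. By \eqref{vZ} and Gronwall's inequality, $v=0$. This contradicts $v(0)\ne0$.
\end{proof}

\section{Interaction virial estimate}

\begin{theorem}\label{mor}
Under the hypotheses of Theorem \ref{main}, the solution satisfies \eqref{mean}.
\end{theorem}

We first record a commutator estimate. Let $\cV=|D|^{2s-2}D$, which maps $H^s$ to $H^{1-s}$. Recall that $W^{1,\infty}$ functions act boundedly by multiplication on $H^\alpha$ for $|\alpha|\le1$.

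\begin{lemma}\label{comm}
Let $0<\ep<1$, and let $g$ be real, smooth and bounded. In the operator norm on $H^\alpha$, $0\le\alpha\le1$, the following hold.
\begin{itemize}
\item[(i)] If $\|\nabla g\|_\infty\lesssim1$ and $\|\nabla^2g\|_{W^{1,\infty}}\lesssim\ep$, then $i[(-\Delta)^s,g]-2s\nabla g\cdot\cV=O(\ep^{2s-1})$.
\item[(ii)] If $\|g\|_\infty\lesssim1$ and $\|\nabla g\|_{W^{1,\infty}}\lesssim\ep$, then $[\cV,g]=O(\ep^{2s-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity $|\xi|^{2s}=c_{N,s}\int(1-\cos h\cdot\xi)|h|^{-N-2s}dh$ and its gradient give
\[
(-\Delta)^sf=c_{N,s}\,{\rm p.v.}\!\int\frac{f-f(\cdot+h)}{|h|^{N+2s}}dh,\qquad 2s\cV f=-ic_{N,s}\,{\rm p.v.}\!\int\frac{h\,f(\cdot+h)}{|h|^{N+2s}}dh .
\]
So the operator in (i) is
\[
f\mapsto-ic_{N,s}\int\big(g(\cdot+h)-g-h\cdot\nabla g\big)f(\cdot+h)\frac{dh}{|h|^{N+2s}} .
\]
The bracket has $W^{1,\infty}$ norm $O(\min\{\ep|h|^2,|h|\})$. In (ii) the bracket is replaced by a constant multiple of $h(g(\cdot+h)-g)$, which obeys the same bound. Since $1<2s<2$, the $h$-integral is $O(\ep^{2s-1})$.
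\end{proof}

\begin{proof}[Proof of Theorem \ref{mor}]
{\bf Step 1: the weight.} We average over scales as in \cite{DM}. Given $0<\ep_1<\frac14$, choose a radial $\chi\in C_c^\infty$ such that $0\le\chi\le1$, $\sqrt{1-\chi^2}$ is smooth, $\int\chi^2=1$ and $\int\chi^4\ge1-\ep_1$. Let $\ep>0$ be small. Below, $o(1)$ denotes quantities that tend to $0$ as $\ep\to0$ with $\chi$ fixed, uniformly in all other variables. Constants in $O(\cdot)$ may depend on $\chi$, while $c_j$ and $C_j$ depend on neither $\chi$ nor $\ep$.

For $\omega=(R,z)\in[\ep^{-1},\ep^{-1}\exp(1/\ep)]\times\R^N$ put
\[
\chi_\omega(x)=\chi\Big(\frac{x-z}R\Big),\qquad u_\omega=\chi_\omega u,\qquad d\nu(\omega)=\ep\frac{dR\,dz}{R^{N+1}} .
\]
With $R$ in the same range, define
\[
\psi(x)=\ep\int(\chi^2*\chi^2)\Big(\frac xR\Big)\frac{dR}R,\qquad b(x)=x\psi(x)\in C_c^\infty .
\]
Then
\begin{equation}\label{part}
\int\chi_\omega^2(x)\,d\nu=1,\qquad \int\chi_\omega^2(x)\chi_\omega^2(y)\,d\nu=\psi(x-y).
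\end{equation}
Differentiation under the integral gives
\begin{equation}\label{wt}
\psi(0)\ge1-\ep_1,\quad \nabla\psi=O(\ep),\quad \partial_jb_k-\psi\delta_{jk}=O(\ep),\quad \nabla^lb=O(\ep)\ \ (l=2,3,4).
\end{equation}
For the third bound, note that $\int_0^\infty|x/R|\,|\nabla(\chi^2*\chi^2)(x/R)|\,dR/R$ is bounded in $x$.

{\bf Step 2: localization.} Let $g=\chi_\omega$ or $g=(1-\chi_\omega^2)^{1/2}$. By Lemma \ref{comm}(ii),
\begin{equation}\label{loc}
\begin{gathered}
\re\langle Du,g^2\cV u\rangle=K(gu)+o(1),\qquad \re\langle g^2\cV u,u\rangle=J(gu)+o(1),\\
\re\langle g^2Du,u\rangle=P[gu].
\end{gathered}
\end{equation}
The first pairing is between $H^{s-1}$ and $H^{1-s}$. Define
\[
X_\omega=\iint W(x-x')\chi_\omega^2(x)(1-\chi_\omega^2(x'))\rho(x)\rho(x')=\int\chi_\omega^2\Phi\rho-V(u_\omega)\ge0 .
\]
Since $\gamma>1$, we have $\iint|x-x'|^{1-\gamma}\rho(x)\rho(x')\le V(u)+M[u]^2$. So \eqref{part} and \eqref{wt} give
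\begin{equation}\label{cross}
\int X_\omega\,d\nu=\iint W(x-x')(1-\psi(x-x'))\rho(x)\rho(x')\le C_1\ep_1+o(1).
\end{equation}

Let $u_\omega'=(1-\chi_\omega^2)^{1/2}u$. By \eqref{loc},
\[
K(u_\omega)+K(u_\omega')=K(u)+o(1),\qquad E[u_\omega]+E[u_\omega']=E[u]+\tfrac12X_\omega+o(1).
\]
Both pieces have mass at most $M[u]$. For small $\ep$, \eqref{trap} therefore gives $y(u_\omega),y(u_\omega')\le1$, and so both energies are nonnegative. Hence there is $c_1>0$ such that $u_\omega$ satisfies the hypotheses of Lemma \ref{coer} whenever $X_\omega\le c_1$. When $X_\omega>c_1$, we simply use $\tK\ge0$ and $\int\chi_\omega^2\Phi\rho\le V(u)\le c_1^{-1}V(u)X_\omega$. In case (i) of Theorem \ref{main} we conclude that, for every $\omega$,
\begin{equation}\label{loccoer}
2s\tK(u_\omega)-\frac\gamma2\int\chi_\omega^2\Phi\rho\ \ge\ c_2\int\chi_\omega^2\Phi\rho-C_2X_\omega .
\end{equation}
In case (ii) the same holds with $K$ in place of $\tK$.

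{\bf Step 3: the virial identity centered at $y$.} Let
\[
A(t,y)=\re\langle b(\cdot-y)\cdot Du,u\rangle .
\]
It is bounded, because $|\langle gDu,u\rangle|\lesssim\|g\|_{W^{1,\infty}}\|u\|_{H^{1/2}}^2$. The equation gives
\begin{align*}
\partial_tA={}&\sum_k\re\big\langle D_ku,\,i[(-\Delta)^s,b_k(\cdot-y)]u\big\rangle\\
&-\frac\gamma2\iint\frac{(b(x-y)-b(x'-y))\cdot(x-x')}{|x-x'|^{\gamma+2}}\rho(x)\rho(x')\,dx\,dx' .
\end{align*}
By Lemma \ref{comm}(i) and \eqref{wt}, the first term equals $2s\re\langle Du,\psi(\cdot-y)\cV u\rangle+o(1)$. The numerator in the second term is $|x-x'|^2\big(\psi(x-y)+O(\ep+\ep|x-x'|)\big)$. Using \eqref{part} and \eqref{loc}, we get
\begin{equation}\label{At}
\partial_tA(t,y)=\int\chi_\omega^2(y)\Big(2sK(u_\omega)-\frac\gamma2\int\chi_\omega^2\Phi\rho\Big)d\nu+o(1).
\end{equation}

{\bf Step 4: case (i).} Define the interaction functional
\[
\mathcal M(t)=\int A(t,y)\rho(t,y)\,dy ,
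\]
which is bounded in $t$ for fixed $\chi$ and $\ep$. By \eqref{part}, \eqref{wt} and \eqref{loc}, we have $\nabla_yA=O(1)$, $\|\nabla_y^2A\|_{W^{1,\infty}}=O(\ep)$, and
\[
\nabla_yA=-\int\chi_\omega^2(y)P[u_\omega]\,d\nu+o(1).
\]
Moreover $\int|P[u_\omega]|\,d\nu\le\int\|u_\omega\|_{H^{1/2}}^2d\nu=O(1)$. To see this, note that $f\mapsto(\chi_\omega f)_\omega$ is bounded from $H^\alpha$ to $L^2(d\nu;H^\alpha)$ for $\alpha=0,1$, and interpolate.

Lemma \ref{comm}(i) with $g=A(t,\cdot)$ and \eqref{loc} now give
\[
\int A\,\partial_t\rho\,dy=2s\re\langle\nabla_yA\cdot\cV u,u\rangle+o(1)=-2s\int P[u_\omega]\cdot J(u_\omega)\,d\nu+o(1).
\]
Add to this the integral of \eqref{At} against $\rho(y)$. By \eqref{tK}, \eqref{loccoer} and \eqref{cross},
\begin{equation}\label{Mt}
\begin{aligned}
\mathcal M'(t)&=\int M[u_\omega]\Big(2s\tK(u_\omega)-\frac\gamma2\int\chi_\omega^2\Phi\rho\Big)d\nu+o(1)\\
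&\ge c_2\iint\psi(x-y)\Phi(x)\rho(x)\rho(y)\,dx\,dy-C_3\ep_1-o(1).
\end{aligned}
\end{equation}
For small $\ep$ we have $\psi\ge\frac12$ on $B(0,2)$. Restricting all variables to one unit ball, we see that the double integral is at least $2^{-\gamma-1}m(u(t))^3$. Integration in time yields
\[
\limsup_{T\to\infty}\frac1T\int_0^Tm(u(t))^3dt\le C_4\ep_1+o(1).
\]
Let $\ep\to0$ and then $\ep_1\to0$. H\"older's inequality gives \eqref{mean}.

{\bf Step 5: case (ii).} By \eqref{At}, \eqref{cross} and the version of \eqref{loccoer} with $K$,
\[
\partial_tA(t,0)\ge c_2\int\psi\Phi\rho-C_5\ep_1-o(1).
\]
We have $\psi\ge\frac12$ on a ball about $0$ of radius comparable to $1/\ep$. By radial symmetry, a unit ball not contained in it carries mass $o(1)$. Hence $\int\psi\Phi\rho\ge2^{-\gamma-1}m(u(t))^2-o(1)$. Since $A(t,0)$ is bounded, we conclude as in Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
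By \eqref{trap}, the solution is global and bounded in $H^s$. In both cases $\gamma>\gamma_0$, so Theorem \ref{mor} and Proposition \ref{crit} give scattering as $t\to+\infty$. The same argument for the solution $\overline{u(-t)}$ gives scattering as $t\to-\infty$.
\end{proof}

\begin{remark}
For the defocusing equation, the potential term in the first line of \eqref{Mt} changes sign, so only $\tK\ge0$ is needed. Sections 2 and 4 do not depend on the sign. Hence every $H^s$ solution of the defocusing equation scatters when $N\ge3$, $\frac12<s<1$ and $2<\gamma<\min\{N,4s\}$.
\end{remark}

\end{document}
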